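# Exact Envelope of Dendritic Sidebranches in a Coupled Map Lattice Model near Unit Undercooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The envelope of sidebranches is derived rigorously for a coupled map lattice model of melt growth, in open sets of parameters with a small diffusion constant and an undercooling slightly below 1. The tip velocity locks to $1/m$ with an integer $m$, and a positive density of noise-induced sidebranches survives the competition. The envelope angle tends to exactly $45^\circ$ in one family of parameter windows and to $\arctan[m/(m+1)]$ in the intervening windows, so the $45^\circ$ law is not universal. For rare noise, the whole mean envelope is obtained in closed form with an error bound. Its local exponent rises continuously from $1/2$ to $2$ and finally returns to $1$.

## 1. Introduction

Dendrites are among the most familiar products of growth in a diffusion field [1]. Their tips are much better understood than the region behind, where sidebranches screen one another. Huang and Glicksman measured envelope angles up to $41^\circ$ in succinonitrile and anticipated a limit of $45^\circ$ [2]. Honda, Honjo and Katsuragi found an envelope exponent of about 1.47 in anisotropic viscous fingering, and conjectured that widely spaced sidebranches attain the speed of the stem [3]. Couder et al. observed that at large Péclet numbers the fastest sidebranches escape as independent dendrites [4].

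Sakaguchi and Ohtaki simulated the envelope with a coupled map lattice [5, 6]. They found a parabola near the tip, an intermediate region with a local exponent drifting from 1.2 to 1.9, and finally a $45^\circ$ line. Later studies obtained power-law distributions of branch heights [7, 8] and treated three dimensions [9]. Theorems are available for related models. Gravner and Griffeath analyzed Packard's snowflakes, which have no diffusion field [10]. Linear growth was proved for multi-particle aggregation at high density by Sidoravicius and Stauffer [11], and for a percolative variant by Procaccia, Wang and Zhang [12]. To our knowledge, no sidebranch envelope has been derived without approximation for a crystal coupled to a diffusion field.

We give such a derivation for the model of ref. 6. We work near unit undercooling, where the heat stays close to the interface, as in the boundary-layer model of Ben-Jacob et al. [13]. The front velocity then locks, a phenomenon known from one-dimensional coupled map lattices [14]. The undercooling remains below 1, where a flat interface cannot move steadily. Our parameters are far from those simulated in ref. 6, and the theorems make no claim about those simulations.

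## 2. Envelope of sidebranches in a coupled map lattice

We write $z=(i,j)$, $|z|=|i|+|j|$, and $y\sim z$ for nearest neighbors. Each site carries a temperature $u$ and an order parameter $\phi$. Step $n$ begins with diffusion at every site,
$$u'_n(z)=u_{n-1}(z)+D\sum_{y\sim z}[u_{n-1}(y)-u_{n-1}(z)].\tag{1}$$
An interface site is a site that is not yet solid but has a solid neighbor. At such sites,
$$\phi_n=\phi_{n-1}+c_1(1-u'_n),\qquad u_n=u'_n+c_2(1-u'_n),\tag{2}$$
and elsewhere $u_n=u_n'$. An interface site becomes solid when $\phi$ exceeds a threshold $\theta(z)$. The undercooling is $\Delta=c_1/c_2$. As in refs. 6 and 9, noise enters through the thresholds, whose unperturbed value is 1.

Put $\kappa(z)=[\theta(z)/\Delta-1]/D$. For integers $a\le b$, we say that $z$ has *level in* $[a,b]$ if
$$a-0.95\le\kappa(z)\le b-0.05,$$
and *level $a$* if this holds with $b=a$. We assume that the threshold 1 has level $K\ge2$, so that $1-\Delta\approx KD$, and define
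$$m=\lfloor K/2\rfloor+2,\qquad m'=\lceil K/2\rceil+2,\qquad \omega=K+1=m+m'-3.$$
Thus $m'=m$ for even $K$ and $m'=m+1$ for odd $K$. We also assume
$$0<D\le\tfrac14,\qquad m'\sqrt D\,\ln(1/D)\le\tfrac1{400},\qquad 1-D\le c_2\le1.\tag{3}$$
For each $K$, these conditions hold on an open set of $(c_1,c_2,D)$ with $\Delta<1$. We have not optimized the constants.

We start with $u=\phi=0$ at time $-m$. The origin is the only interface site until time 0, when it is declared solid. We consider two kinds of noise. Thresholds not mentioned equal 1.

* **Bulk noise** ($K=2$). The thresholds of all sites with $i\ge3$ are independent and identically distributed, with levels in $[1,2]$. Levels 1 and 2 both have positive probability. An example is $D=10^{-9}$, $c_2=1$, $1/c_1=1+1.25D$, with $\theta$ uniform within $1\pm c_1D/2$.
* **Flank noise** (any $K$). The thresholds of the sites $(i,1)$, $i\ge2$, are independent and identically distributed, with levels in $[K_s,K]$, where $K_s=2(m'-m)-3$. A site with level in $[K_s,K_s+1]$ is called *soft*. Soft sites and sites of level $K$ both have positive probability.

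Let $X_n$ be the largest $i$ of a solid site at time $n$. For integer $x\ge0$, the envelope is
$$Y_n(x)=\max\{j:\ (i,j)\text{ is solid at time }n\text{ for some }i\ge X_n-x\}.$$
This is the staircase through the tips that ref. 6 calls active.

**Theorem 1.** *For either noise, $X_n=\lfloor n/m\rfloor$. There are constants $C,\gamma>0$, depending only on $K$ and the noise, such that for all $n,R\ge0$ and $0\le x\le X_n/3$,*
$$Y_n(x)\le\frac m{m'}x+1,\qquad \mathrm{Prob}\Big\{Y_n(x)<\frac m{m'}x-R\Big\}\le Ce^{-\gamma R}.\tag{4}$$
*For even $K$, this holds for all $x\le X_n$. In that case the part of the crystal in the first quadrant, scaled by $1/X_n$, converges almost surely in Hausdorff distance to the triangle with vertices $(0,0),(1,0),(0,1)$.*

The angle is therefore $45^\circ$ for even $K$ and smaller for odd $K$. For $K=3$ it is $\arctan(3/4)\approx36.9^\circ$.

**Theorem 2.** *Let $K$ be even. Let the sites $(k,1)$, $k=5,10,\dots$, be soft independently with probability $1-e^{-5p}$, and let all other thresholds be 1. Assume $p\le0.1$ and $(m/p)\ln(1/p)\le10^{-3}D^{-1/2}$. Put*
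$$y_0(x)=\sqrt{2mx/\omega},\qquad F(s)=s-\frac{1-e^{-ps}}p\quad(s\ge0),\qquad F(s)=0\quad(s<0).$$
*Then for each $x$ and all sufficiently large $n$, the mean envelope satisfies*
$$\big|\langle Y_n(x)\rangle-y_0(x)-F(x-y_0(x))\big|\le C\Big[1+\sqrt{p\ln(1/p)}\,\min(x,1/p)\Big],\tag{5}$$
*with an absolute constant $C$.*

Take $n\to\infty$ and then $p\to0$, with $K$ fixed and $D$ decreasing as required. Equation (5) gives two scaling functions:
$$p^{1/3}\langle Y(\xi p^{-2/3})\rangle\to\sqrt{2m\xi/\omega}+\xi^2/2,\qquad p\,\langle Y(\xi/p)\rangle\to\xi-1+e^{-\xi}.\tag{6}$$
The logarithmic slope of the first increases strictly from $1/2$ to $2$. The second begins with exponent 2 and ends on the line $y=x-1/p$.

## 3. Integer growth rule and locking of the tip velocity

Let $T(z)$ be the solidification time and $A(z)=\min_{y\sim z}T(y)$ the *activation time*, with $A(0)=-m$. The site is an interface site during steps $A+1,\dots,T$, and $\tau=T-A$ is its *lifetime*. A neighbor attaining the minimum is chosen as its *parent*. Following parents back gives its *lineage*.

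Put $w=1-u$, which stays in $[0,1]$. For $s\le A(z)<t\le T(z)$, eqs. (1) and (2) give the heat balance
$$\frac{\phi_t(z)}\Delta=w_s(z)-w_t(z)+D\sum_{n=s}^{t-1}\sum_{y\sim z}[w_n(y)-w_n(z)].\tag{7}$$
We also have
$$w_n(y)\le5D\qquad\text{for }n>A(y).\tag{8}$$
Indeed, an interface site ends each step with $w\le1-c_2\le D$, and one more step adds at most $4D$. After that, the site and all its neighbors are already activated, so diffusion preserves the bound.

Define $\psi_t=(\phi_t/\Delta-1)/D$, so that a site solidifies when $\psi_t>\kappa$. Throughout, $\sigma=t-1-A(z)$.

**Lemma 1.** *Suppose that $r\in\{1,2\}$ neighbors of $z$ were activated at least $q\le m'$ steps before $z$. If $0\le\sigma\le m'$ and $t\le T(z)$, then $\psi_t(z)\le(4-r)\sigma-rq+0.04$.*

*Proof.* By (8), $u'_{n+1}(z)\ge(1-4D)u_n(z)+rD(1-5D)$ for $A(z)-q<n\le A(z)$. Hence $u'_{A(z)+1}(z)\ge rqD[1-(4q+5)D]$. In each of the next $\sigma$ steps, diffusion adds at most $D(4-r+10D)$ to $w+\phi/\Delta$. The resulting error in $\psi_t$ is at most $15m'^2D<0.04$. ∎

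Next define
$$T_*(z)=m\max(|i|,|j|)+m'\min(|i|,|j|),\qquad\Lambda=D^{-1/2}/50,$$
$$N(z,\sigma)=\sum_{y\sim z}\min[\sigma,\,A(y)-A(z)].$$
We call each term of $N$ the *contribution* of that neighbor. By (3), $\ln(1/D)>20$ and $\Lambda>160m'$.

**Lemma 2.** *Suppose $T(y)\ge T_*(y)$ for all sites solid before step $t$. If $z\ne0$, $\sigma\ge1$ and $t\le\min[T(z),T_*(z)+\Lambda]$, then $|\psi_t(z)-N(z,\sigma)|\le0.04$.*

*Proof.* The function $T_*$ changes by at most $m'$ between neighbors, so $A(y)\ge T_*(y)-m'$ for activated sites. It follows by induction that
$$u_n(y)\le\exp\{1+[n-T_*(y)]/m'\}\qquad(n\le t).$$
At an interface site the right side exceeds 1. Elsewhere diffusion multiplies the bound by at most $1+4D(e-1)\le e^{1/m'}$.

Take $Q=4m'\ln(1/D)$ and $s=\max(-m,\lceil T_*(z)-Q\rceil)$. For $y=z$ or $y\sim z$, we have $s\le A(y)$ and $u_s(y)\le D^2$. Also $t-s\le W$, where $W=\Lambda+Q\le0.03D^{-1/2}$.

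Before activation, $w$ decreases by at most $4D$ per step. Together with (8), this shows that for $s\le n<t$, $w_n(y)$ is within $5DW$ of the indicator of $n\le A(y)$. With these indicators in place of $w$, the double sum in (7) equals $N(z,\sigma)$. Finally, $\sigma\ge1$ gives $w_t(z)\le5D^2$. The total error in $\psi_t$ is at most $40DW^2+6D<0.04$. ∎

A *flank site* is an off-axis site adjacent to a coordinate axis.

**Lemma 3.** *Axis sites have $T=m|z|$, and flank sites have $A=m(|z|-1)$. Every off-axis site has $\tau\ge m'$. Consequently $T\ge T_*$ everywhere.*

*Proof.* The last statement follows from the others by adding lifetimes along a lineage. Assume all statements through step $t-1$. No site is then activated before $m(|z|-1)$, and axis and flank sites are activated at exactly that time. Apply Lemma 1 as follows.

| Site | $r$ | $q$ | $\sigma$ at most | $\psi-0.04$ at most | Level at least |
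|---|---|---|---|---|---|
| axis | 1 | $m$ | $m-2$ | $2m-6$ | $2m-5$ |
| flank | 2 | $m$ | $m'-2$ | $K_s-1$ | $K_s$ |
| other | 1 | $m'$ | $m'-2$ | $2m'-6$ | $2m'-5$ |

No site therefore solidifies too early at step $t$. For an axis site with $t=m|z|$, we have $N=-m+3(m-1)\ge K$, so it solidifies by Lemma 2. ∎

Lemma 2 now applies at all times. For a site with level in $[a,b]$, for $\sigma\ge1$, and up to time $T_*(z)+\Lambda$, we obtain the rule
$$N(z,\sigma)\ge b\ \Rightarrow\ \tau\le\sigma+1,\qquad\qquad\tau=\sigma+1\ \Rightarrow\ N(z,\sigma)\ge a.\tag{9}$$

For a free tip, (9) is the map $\tau\mapsto1+\lceil(K+\tau)/3\rceil$, whose fixed points are $m$ and $m'$. The stem starts on the lower one, while a sidebranch starts slowly and settles on the upper one. This explains the slope $m/m'$. It remains to prove that sidebranches are created and survive.

## 4. Competition among sidebranches and the asymptotic angle

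In the first quadrant, define the *lag* $L(z)=T(z)-mi-m'j$. We give each flank site its axis neighbor as parent. The lineage of a site with $i,j\ge2$ then leaves the axes in one of two ways: through $(c,0),(c,1),(c,2)$ with $c\ge2$, or through $(0,h),(1,h),(2,h)$ with $h\ge2$.

By Lemma 3, the lag never decreases off the axes. A step to the right adds at least $m'-m$, and a step to the left or downward adds at least $m+m'$. All lag bounds below are much smaller than $\Lambda$, so we may use (9) in proving them. For odd $K$ we use it only at sites with $j\le i$, where $L=T-T_*$.

### 4.1. The first two rows

For $i\ge2$,
$$N((i,1),\sigma)=-2m+\min(\sigma,m)+\min[\sigma,A(i,2)-mi].$$
If $(i,1)$ has level in $[a,b]$, it follows that
$$T(i,1)\ge m(i+1)+a+1\quad(a\ge0),\qquad A(i,2)\le m(i+1)+b+1\quad(b\ge0).\tag{10}$$
For the second bound, either $(i,2)$ is activated earlier, or $N=b$ at $\sigma=m+b$. In particular, $A(i,2)\le m(i+1)+\omega$ for every $i\ge1$.

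Suppose that $(c,1)$ is the parent of $(c,2)$ and both have level $K$. Then $A(c,2)=m(c+1)+\omega$. The lower, left and right neighbors contribute at most $-m-\omega$, $-m$ and $m$. Hence $\tau(c,2)\ge m+2\omega$, and
$$L(c,2)\ge3\omega-2(m'-m)\ge m+m'+3.\tag{11}$$

For bulk noise we also need
$$L(i,j)\ge4\qquad(i,j\ge2).\tag{12}$$
If $(c,1)$ is the parent of $(c,2)$, then $\alpha=L(c,1)\ge2$ by (10). The lower and left neighbors contribute at most $-3-\alpha$ and $-\alpha$. Thus $2\sigma\ge8$, $\tau(c,2)\ge5$ and $L(c,2)\ge4$. Lineages from the $j$ axis have $L\ge9$ by the transposed form of (11), since columns 1 and 2 have no noise. This proves (12).

### 4.2. The cost of a turn

The main danger for a sidebranch is a tertiary branch arriving from an older sidebranch on its left. We show that such a branch arrives too late.

Let $K$ be even. Put $a=1$ for bulk noise and $a=K$ for flank noise, so that $\lceil a/2\rceil=m-2$ in both cases. Suppose a lineage $z_{-1},z_0,z_1$ turns through a right angle, with $z_1$ above row 1. Two neighbors of $z_1$ are adjacent to $z_{-1}$, so they are activated by time $A(z_0)$. Then $N\le2\sigma-2\tau(z_0)$, which gives
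$$\tau(z_1)\ge\tau(z_0)+m-1\ge2m-1.\tag{13}$$

**Lemma 4.** *Let $K$ be even. Let a lineage contain $z_{-1}=(c,h-1)$, $z_0=(c,h)$, $z_1=(c+1,h)$ and then $z_2$. Here $h\ge2$, and $c\ge2$ for bulk noise.*

*(a) If $z_2=(c+1,h+1)$, then $L(z_2)\ge L(z_0)+3m-3$.*

*(b) If $z_2=(c+2,h)$ and $h\le3$, then $\tau(z_2)\ge2m$ and $L(z_2)\ge L(z_0)+2m-1$.*

*(c) Let $z_2=(c+2,h)$, $\ell\in\{0,4\}$, $\epsilon\in\{0,2\}$ and $t_0=m(c+h)+\ell$. If $T(z_0)\ge t_0$, $A(z_{-1})\ge t_0-2m$ and $A(c+1,h-2)\ge t_0-2m-\epsilon$, then*
$$L(z_2)\ge\ell+2m-1-\lfloor(K-a+1+\epsilon)/2\rfloor.$$

*Proof.* Part (a) is (13) applied twice. For the rest, write $\tau_1=\tau(z_1)$, $y_1=(c+1,h-1)$ and $y_2=(c+2,h-1)$. When $z_2$ solidifies,
$$a\le2\sigma-2\tau_1+A(y_2)-T(z_0).\tag{14}$$

For (b), Lemma 3 and (10) give $A(y_2)\le m(c+h)+\omega$. Thus $2\sigma\ge2\tau_1+L(z_0)+a-\omega\ge2\tau_1-1$, where we use (12) for bulk noise. So $\tau(z_2)\ge\tau_1+1\ge2m$.

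For (c), write $T(z_0)=t_0+\lambda$. We may assume $\lambda\le2m$, since otherwise the claim is immediate. Put $t=t_0+K+1+\epsilon+3\lambda$. We have $A(y_1)\le T(z_{-1})\le t_0+\lambda-m$ and $A(z_1)=t_0+\lambda$. If $A(y_2)\ge t$, the value of $N$ for $y_1$ at step $t$ is at least
$$(t_0-2m)+(t_0-2m-\epsilon)+(t_0+\lambda)+(t-1)-4(t_0+\lambda-m)=K.$$
Then $y_1$ is solid by time $t$. Hence $A(y_2)\le t$ in all cases, and (14) gives
$$\tau(z_2)\ge\tau_1+1-\lambda-\lfloor(K-a+1+\epsilon)/2\rfloor.$$
Insert this and $\tau_1\ge2m-1$ into $L(z_2)=\ell+\lambda+\tau_1+\tau(z_2)-2m$. ∎

### 4.3. Surviving sidebranches

**Lemma 5.** *Let row 1 have arbitrary levels in $[K_s,K]$, and let all other thresholds be 1. Put $r_0=4$ for even $K$ and $r_0=2m+2$ for odd $K$. Suppose that $k>r_0$, that $(k,1)$ is soft, and that the $r_0$ sites to its left have level $K$. Then*
$$T(k,1)=mk+m',\qquad T(k,j)=mk+m'j+1\quad(j\ge2),$$
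*and $A(k,j)=T(k,j-1)$. For odd $K$, these statements are restricted to $j\le k-2m-3$.*

*Proof.* We first show that for $i\in\{k-2,k-1\}$ and $j\ge2$ in this range,
$$L(i,j)\ge m+m'\quad(j\le3),\qquad L(i,j)\ge m+m'-1\quad(j\ge4).\tag{15}$$
For odd $K$, a lineage from the $j$ axis has $T\ge mj+m'i$, so $L\ge i-j\ge2m+1$. Every other lineage starts from lag 0. A left or downward step then gives (15) at once. A start in one of the $r_0$ columns gives (15) by (11).

The remaining lineages make at least $r_0-1$ steps to the right. For odd $K$, each adds at least 1, which suffices. For even $K$, apply Lemma 4 to the first of these steps. Parts (a) and (c), with $\ell=\epsilon=0$, give $L\ge2m-1$. If $j\le3$, then either (a) gives $L\ge2m$, or (b) applies. In the latter case there is a further site $z_3$, which needs $3\sigma\ge K+2m$. It has $\tau(z_3)\ge m+1$, so again $L\ge2m$. This proves (15).

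We now follow column $k$, using $T\ge T_*$ for all nearby sites not otherwise mentioned.

At $(k,1)$, we have $N=K_s+1$ for $\sigma=m'-1$. Hence $T(k,1)=mk+m'=A(k,2)$.

At $(k,2)$, the lower neighbor contributes $-m'$. By (10) and (15), $A(k-1,2)=mk+\omega$, so the left neighbor contributes $m-3$. For $\sigma\le m'$, the upper neighbor contributes $\sigma$, and the right one at least $\min(\sigma,m)$. Thus $N\le K-1$ at $\sigma=m'-1$, and $N\ge2m-3\ge K$ at $\sigma=m'$. Therefore $\tau(k,2)=m'+1$.

For $j\ge3$, we use induction. By (15), no other neighbor activates $(k,j)$ before $(k,j-1)$ does. At $\sigma=m'-1$, the upper neighbor contributes $m'-1$ and the right one at least $m-1$. The left neighbor can be activated early only by $(k-2,j)$ or $(k-1,j-1)$. By (15), it contributes at least $m'-1$ for $j=3$, and at least $m'-2$ for $j\ge4$. The lower neighbor contributes $-m'-1$ and $-m'$, respectively. In both cases $N\ge m+m'-4=K$, so $\tau(k,j)=m'$. ∎

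For bulk noise no site is soft, and the sidebranch arises from the amplification of a one-step lead.

**Lemma 6.** *Consider bulk noise and $k\ge6$. Suppose that $(k,1),\dots,(k,5)$ have level 1. Suppose also that $(k+1,1)$ and the six sites $(i,j)$ with $k-3\le i<k$, $j\in\{1,2\}$, have level 2. Then $T(k,1)=3k+5$, and $T(k,j)=3(k+j)+4$ for all $j\ge2$.*

*Proof.* For $i\in\{k-2,k-1\}$, we claim that $L(i,j)$ is at least 9 for $j=2,3$, at least 7 for $j=4$, and at least 8 for $j\ge5$.

A lineage from the $j$ axis, or from columns $k-3,k-2,k-1$, has $L\ge9$ by (11). A left or downward step gives $L\ge10$ by (12). Every other lineage makes at least two steps to the right, and we apply Lemma 4 to the first. Parts (a) and (b) give $L\ge9$. In part (c) take $\ell=4$. By (12) and (10), its hypotheses hold with $\epsilon=0$ for $h\ge5$ and with $\epsilon=2$ for $h=4$. These give $L\ge8$ and $L\ge7$. Leaving row 4 afterwards adds at least 2 by (13). The claim follows.

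By (10) and (12),
$$A(k,2)=T(k,1)=3k+5,\qquad A(k-1,2)\ge3k+3,\qquad A(k+1,2)\ge3k+9,$$
and $A(k,3)\ge3k+10$. Hence $N((k,2),4)\ge-5-2+4+4=1$. Together with (12), this gives $T(k,2)=3k+10$.

For $j\ge3$, induction and (12) give $A(k,j)=3(k+j)+1$. At $\sigma=2$, the right and upper neighbors contribute 2 each. The left neighbor contributes at least $\min(2,\beta-7)$, where $\beta$ is the smaller of the lags of $(k-2,j)$ and $(k-1,j-1)$. The lower neighbor contributes $-5$ for $j=3$ and $-3$ afterwards. Thus $N\ge1$ for $j=3,4,5$, and $N\ge2$ for $j\ge6$. So $\tau(k,j)=3$ in every case. ∎

*Proof of Theorem 1.* Lemma 3 gives $X_n=\lfloor n/m\rfloor$. Consider a solid site with $i\ge X_n-x$ and $j\ge0$. It satisfies $mi+m'j\le n$. For odd $K$ we use here that $x\le X_n/3$ and $T_*\le n$ force $j\le i$. This proves the upper bound in (4).

Call $k$ a *root* if it satisfies the hypothesis of Lemma 5 or Lemma 6. This event has a fixed positive probability for all large $k$, and it is independent for disjoint blocks of columns. The distance $G$ from $X_n-x$ to the first root at or beyond it therefore has an exponential tail, uniformly in $n$ and $x$. The sidebranch at that root gives
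$$Y_n(x)\ge(m/m')x-G-2m-4.$$
For odd $K$, the restriction on $j$ is harmless because $k\ge2x$. This proves (4).

By the Borel–Cantelli lemma, the gaps between roots up to $X_n$ are almost surely $O(\ln n)$. For even $K$, each root carries a solid column that ends within two sites of the line $i+j=X_n$, and no site lies beyond that line. This proves the convergence. ∎

## 5. Crossover from the parabola to the straight envelope

We now take the noise of Theorem 2. By Lemma 5, every soft site is a root. Let $k_0$ and $k_0+d$ be consecutive roots. Shift columns by $k_0$ and times by $mk_0$, and put $P(j)=\omega j(j+1)/2$.

For $i,j\ge1$ define
$$T^\circ(i,j)=\begin{cases}m(i+j)+P(j),&j<i,\\ \infty,&j=i,\ i+1,\\ m(i+j)+P(i)+1,&j\ge i+2.\end{cases}\tag{16}$$
These are two parabolic needles, lattice counterparts of Ivantsov's solution [15], separated by a groove. On $i=0$ and $j=0$, let $T^\circ$ and $A^\circ$ be the true times, known from Lemmas 3 and 5. For $i,j\ge1$, the activation times determined by (16) are
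$$A^\circ(i,j)=\begin{cases}m(i+j-1)+P(j-1),&j\le i,\\ m(i+j-1)+P(i-1)+1,&j>i.\end{cases}$$

The times $T^\circ$ obey rule (9) with level $K$. Outside the groove, put $\mu=\min(i,j)$. The four contributions are $-m-(\mu-1)\omega$, $-m$, $\min(\sigma,m)$ and $\sigma$. They first sum to $K$ at $\sigma=m+\mu\omega-1$, as (16) requires. In the groove, $N$ is at most $\sum_{y\sim z}[A^\circ(y)-A^\circ(z)]$. This sum is $1$ at $(1,1)$ and $K-2$ at $(1,2)$. For $i\ge2$ it is $2-2(i-1)\omega$ at $(i,i)$ and $K-1$ at $(i,i+1)$. All these values are below $K$.

The next lemma bounds the disturbance from the following sidebranch and from the slow region, where (9) no longer applies.

**Lemma 7.** *Let $2\le I\le d$ and $P(I-1)\le\Lambda$. Put $\lambda_0=\min[P(I-1),m(d-I)]$ and*
$$B(i,j)=mj+\min(mi+\lambda_0,\,md).$$
*Then $\min(T,B)=\min(T^\circ,B)$ for all $i,j\ge1$.*

*Proof.* Suppose not. Choose $z=(i,j)$ with $T(z)\ne T^\circ(z)$ such that $t=\min[T(z),T^\circ(z)]<B(z)$ is minimal. Both times are at least $m(i+j)$, so $i<d$ and $z$ has level $K$. By minimality,
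$$\min[A(y),B_-(y),t]=\min[A^\circ(y),B_-(y),t],\qquad B_-(y)=\min_{y'\sim y}B(y'),\tag{17}$$
for every $y$ in the open quadrant. Note that $B$ changes by at most $m$ between neighbors. We compare the activation times entering $N$ at $z$.

*The site itself.* One of $A(z)$ and $A^\circ(z)$ is at most $t-m<B_-(z)$. So they are equal by (17).

*Left and lower neighbors.* These have $A^\circ(y)\le A^\circ(z)-m\le t-2m<B_-(y)$. So $A(y)=A^\circ(y)$. On the boundary this holds by definition.

*Upper neighbor.* Here $B_-(y)\ge B(z)>t$, so $\min(A,t)=\min(A^\circ,t)$ at $y$.

*Right neighbor.* If $i<I$, then $B(i+1,j-1)=B(z)$, and the argument for the upper neighbor applies. Let $i\ge I$. The case $j>i$ is impossible, since it gives $A^\circ(z)>B(z)-m$. If $j=1$, then $A(y)=A^\circ(y)$ by Lemma 3. If $2\le j\le i$, the left and lower neighbors together contribute at most $-2m-\omega$. Reaching $K$ then requires $t\ge A^\circ(z)+2m$. Hence $A^\circ(y)=A^\circ(z)+m\le t-m<B_-(y)$, and again $A(y)=A^\circ(y)$.

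The two versions of $N$ thus agree through step $t$. Since $t<m|z|+\Lambda$, rule (9) gives $T(z)=T^\circ(z)$, a contradiction. ∎

*Proof of Theorem 2.* Take
$$I=\big\lceil3\sqrt{\ln(1/p)/p}\,\big\rceil,\qquad M=\lfloor P(I-1)/m\rfloor.$$
The assumptions give $P(I-1)\le mI^2\le\Lambda$ and $M\ge(4/p)\ln(1/p)$.

Return to the original coordinates. Put $i_0=X_n-x$, and let $i_0+G$ be the first root at or beyond $i_0$. Let $J$ be the largest integer $j\ge0$ with $m(i_0+j)+P(j)\le n$, and put $Z=\max(J,x-G)$. Suppose that the last root before $i_0$ exists and is at least $I$ columns away, and that $G\le M$. We claim that
$$Z-1\le Y_n(x)\le Z.\tag{18}$$

Apply Lemma 7 to these two roots. For $i\ge i_0$, its barrier is
$$B(i,j)=mj+\min[mi+P(I-1),\,m(i_0+G)]=m(j+i_0+G).$$
A solid site with $T\ge B$ therefore has $j\le x-G$. A solid site with $T<B$ has $T=T^\circ$. It belongs to the first line of (16), because the other lines exceed $B$ in these columns. So it has $j\le J$, which proves the upper bound.

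The sidebranch at $i_0+G$ gives $Y_n(x)\ge x-G-1$. If $J>\max(0,x-G)$, then
$$P(J)<m(x+1-J)\le mG\le P(I-1).$$
Hence $J<I$, and the site $(i_0,J)$ has $T^\circ<B$ and is solid at time $n$. This proves (18).

In all cases, $Y_n(x)$ and $Z$ lie between $\max(0,x-G-1)$ and $x$. The variable $G$ can be coupled to lie within 5 of an exponential variable $\mathcal E$ of rate $p$. The exceptional cases contribute to $\langle|Y_n(x)-Z|\rangle$ as follows.

* A root in the $I-1$ columns before $i_0$ has probability at most $p(I+4)$, independently of $G$. It contributes at most $p(I+4)[\min(x,1/p)+6]$.
* The event $G>M$ contributes at most $(M+1+1/p)e^{-p(M-5)}=O(1)$.
* The probability that no root precedes $i_0$ tends to zero as $n\to\infty$.

Finally, $J=y_0(x)+O(1)$, uniformly in $m$ because $m\le\omega<2m$. The remaining average is of the kind familiar from nucleation and growth [16]:
$$\langle\max(y_0,x-\mathcal E)\rangle=y_0+F(x-y_0).$$
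Combining these estimates gives (5). ∎

## 6. Summary

We have determined the envelope of sidebranches in a coupled map lattice near unit undercooling. The heat balance reduces to an integer growth rule, with a controlled error. A turning branch loses too much time to intercept a well-started sidebranch. A positive density of sidebranches therefore survives, and their mean spacing stays bounded.

For even $K$, this proves the $45^\circ$ envelope seen numerically by Sakaguchi and Ohtaki, with exponentially unlikely deviations. For odd $K$, the discrete time step allows two tip velocities, and the angle is strictly smaller. For rare noise, eq. (5) describes the parabolic, intermediate and linear regions together, and eq. (6) shows that the intermediate exponent varies continuously.

The diffusion length in our regime is much shorter than the lattice spacing. The crossover in Theorem 2 is set by the waiting distance for a sidebranch, whereas ref. 6 attributes its crossover to prolonged competition. The envelope at small undercooling, where that competition extends over many branch spacings, remains to be derived.

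## References

1. J. S. Langer: Rev. Mod. Phys. **52** (1980) 1.
2. S. C. Huang and M. E. Glicksman: Acta Metall. **29** (1981) 717.
3. T. Honda, H. Honjo and H. Katsuragi: arXiv:nlin/0409026.
4. Y. Couder, J. Maurer, R. González-Cinca and A. Hernández-Machado: Phys. Rev. E **71** (2005) 031602.
5. H. Sakaguchi and M. Ohtaki: Physica A **272** (1999) 300.
6. H. Sakaguchi and M. Ohtaki: J. Phys. Soc. Jpn. **73** (2004) 1723; arXiv:nlin/0405045.
7. H. Sakaguchi, K. Kishinawa, K. Katsuki and H. Honjo: Phys. Rev. E **75** (2007) 021606.
8. K. Kishinawa, H. Honjo and H. Sakaguchi: Phys. Rev. E **77** (2008) 030602.
9. H. Sakaguchi, M. Gondou and H. Honjo: arXiv:1301.3571.
10. J. Gravner and D. Griffeath: Experiment. Math. **15** (2006) 421.
11. V. Sidoravicius and A. Stauffer: Invent. Math. **218** (2019) 491.
12. E. B. Procaccia, H. Wang and Y. Zhang: arXiv:2610.19622.
13. E. Ben-Jacob, N. Goldenfeld, J. S. Langer and G. Schön: Phys. Rev. Lett. **51** (1983) 1930.
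14. R. Carretero-González, D. K. Arrowsmith and F. Vivaldi: Physica D **103** (1997) 381.
15. G. P. Ivantsov: Dokl. Akad. Nauk SSSR **58** (1947) 567.
16. M. Avrami: J. Chem. Phys. **7** (1939) 1103.
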